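\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S_p}
\newcommand{\wick}[1]{\,{:}#1{:}\,}
\newcommand{\dsum}{\sideset{}{^{\neq}}\sum}

\begin{document}

\title{Exact Marcinkiewicz strong laws for heavy-tailed products of
long-range dependent linear processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Necessary and sufficient conditions are obtained for the Marcinkiewicz strong
law $n^{-1/p}\sum_{k=1}^n(d_k-d)\to0$ a.s., $1<p<2$, when $d_k$ is a product,
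or any polynomial, of two-sided linear processes. The coefficients need only
be square summable, and the relevant products of innovations integrable. If
the innovations have a moment of order greater than two, the law holds if and
only if $E|d_0|^p<\infty$ and it holds for an explicit polynomial of the
Gaussian process with the same covariances. With second moments alone this
equivalence is false, but the critical value of $p$ is unchanged. For
polynomially decaying coefficients we find the exact range of $p$ allowed by
each innovation law. This sharpens a theorem of Kouritzin and Paul and decides
when their rates are optimal. The range is also found for power tails with
infinite variance, where heavy tails and long memory no longer decouple.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
Sample moments, autocovariances and cumulant estimators are averages of
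products of observations. For financial, hydrological and network data, such
averages may converge slowly for two reasons: heavy tails (HT) and long-range
dependence (LRD). A Marcinkiewicz strong law of large numbers (MSLLN) gives a
polynomial rate for their almost sure convergence. For independent summands
the law of order $p$ holds exactly when the $p$th moment is finite. Our aim is
an equally exact statement for products of linear processes.

For a single linear process, MSLLNs were proved by Louhichi and Soulier
\cite{LS} and by Zhang, Chen and Sung \cite{ZCS}. Grahovac, Kevei and
Mihal\v{c}i\'c \cite{GKM} recently treated mixed moving averages, and give
further references. Kouritzin and Sadeghi \cite{KS} handled products of two
linear processes under both HT and LRD. The closest work to ours is that of
Kouritzin and Paul \cite{KP}, who allowed any number of factors. Their
conditions are sufficient only, and the constraints coming from HT and from
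LRD appear separately in them, a feature they call decoupling. They leave
open whether their rates are optimal. We know of no later improvement for
general products.

More is known about convergence in distribution. The role of the Appell rank
was found by Surgailis \cite{Su} and Avram and Taqqu \cite{AT}, and Ho and
Hsing \cite{HH} expanded general functionals in off-diagonal multilinear
forms. The competition between HT and LRD was studied by Vai\v{c}iulis
\cite{Va} for Appell polynomials, by Horv\'ath and Kokoszka \cite{HK} for
sample autocovariances, and by Sly and Heyde \cite{SH} for functions of
Gaussian sequences.

We show that decoupling is an exact equivalence, valid for each individual
process and without any decay rate for the coefficients. The proof uses three
known tools: the Wick expansion of \cite{Su,AT} (see also \cite{BT}), de la
Pe\~na's inequality \cite{dlP}, and the Lindeberg method for multilinear
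polynomials of Rotar' \cite{Ro} and Mossel, O'Donnell and Oleszkiewicz
\cite{MOO}. We add a maximal inequality which loses nothing at the moment
endpoint, a projection argument which isolates the moment that is needed, and
the observation that stationarity forces the small influences required by the
Lindeberg method.

\subsection{Notation and Definitions}
\begin{itemize}
\item $[s]=\{1,\dots,s\}$. For $z\in\R^s$ and $A\subseteq[s]$, we put
$z^A=\prod_{r\in A}z^{(r)}$ and $z^\emptyset=1$.
\item $\Pi(A)$ is the set of partitions of $A$ into nonempty blocks. The empty
set has one partition, with no blocks.
\item $\sum^{\neq}$ is a sum over pairwise distinct integers. The time indices
of the innovations are called sites.
\item $\|\cdot\|_q$ is the $L^q$ norm of a random variable, or the $\ell^q$
norm of a sequence.
\item $a\ll b$ means $a\le Cb$, with $C$ independent of the running indices.
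We write $a\asymp b$ if $a\ll b$ and $b\ll a$.
\item Throughout the paper, $1<p<2$.
\end{itemize}

\begin{definition}[MSLLN]
Let $\{d_k\}$ be stationary with mean $d$, and let $S_n=\sum_{k=1}^n(d_k-d)$.
We say that MSLLN$(p)$ holds if $n^{-1/p}S_n\to0$ a.s.
\end{definition}

\begin{definition}[Wick products]
Let $z$ be a centered random vector with $z^B$ integrable for all
$B\subseteq A$. Its Wick products are defined recursively by
\begin{equation}\label{wick}
z^A=\sum_{B\subseteq A}E\big[z^{A\setminus B}\big]\wick{z^B}.
\end{equation}
Thus $\wick{z^\emptyset}=1$, $\wick{z^{\{r\}}}=z^{(r)}$, and $\wick{z^B}$ is
centered for $B\ne\emptyset$. For Gaussian $z$ these are the multivariate
Hermite polynomials.
\end{definition}

\section{Motivation and Results}
\noindent{\bf General case}:
Let $\{\xi_l\}_{l\in\Z}$ be i.i.d.\ centered vectors in $\R^s$, with arbitrary
dependence among their coordinates, and let
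\begin{equation}\label{lin}
x_k^{(r)}=\sum_{l\in\Z}c^{(r)}_{k-l}\,\xi_l^{(r)},\qquad r\in[s].
\end{equation}
Let $\cA$ be a family of subsets of $[s]$ which contains the singletons and is
closed under taking subsets. We study
\[
d_k=h(x_k),\qquad h(z)=\sum_{A\in\cA}h_Az^A .
\]
The \emph{product case} is $h(z)=z^{[s]}$, with $\cA$ the family of all
subsets. Since coordinates may be repeated, every polynomial in linear
processes has the above form.

\medskip\noindent{\bf Power case}:
Here all coordinates equal one scalar process
$x_k=\sum_lc_{k-l}\xi_l$. We state this case first, since the answer is then
easy to read.

\begin{proposition}\label{power}
Let $E|\xi_0|^{s\vee2}<\infty$, $c\in\ell^2$, and
$\gamma(t)=E[x_0x_t]\sim Ct^{1-2\sigma}$ as $t\to\infty$, where $C>0$ and
$\sigma\in(\frac12,1)$. Let $f$ be a polynomial of degree $s\ge1$, with Appell
rank $\kappa=\min\{j\ge1:Ef^{(j)}(x_0)\ne0\}$. Then MSLLN$(p)$ holds for
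$d_k=f(x_k)$ if and only if
\[
E|\xi_0|^{sp}<\infty\qquad\text{and}\qquad
\kappa\Big(\sigma-\frac12\Big)>1-\frac1p .
\]
For $f(z)=z^s$, we have $\kappa=1$ if $E[x_0^{s-1}]\ne0$, and $\kappa=2$
otherwise.
\end{proposition}

\begin{proof}
We apply Theorem \ref{main}(a) below. Formula (\ref{var}) becomes
\[
v_n^2=\sum_{j=\kappa}^s\frac{(Ef^{(j)}(x_0))^2}{j!}
\sum_{|t|<n}(n-|t|)\gamma(t)^j .
\]
Hence $v_n\asymp n^{1-\kappa(\sigma-1/2)}$ if $\kappa(2\sigma-1)<1$, and
$v_n^2\ll n\log(2n)$ otherwise. The condition $E|d_0|^p<\infty$ means
$E|x_0|^{sp}<\infty$. By Fubini's theorem and Theorem \ref{classic}(b), this
is equivalent to $E|\xi_0|^{sp}<\infty$. Finally, $E[x_0^{s-1}]=0$ forces $s$
to be even, and then $E[x_0^{s-2}]>0$.
\end{proof}

\subsection{Main Results}
Our first theorem uses two conditions.
\begin{description}
\item[(Int)] $E|\xi_0^A|<\infty$ for all $A\in\cA$.
\item[(Var)] $E|\xi_0|^2<\infty$, and $c^{(r)}\in\ell^2$ for all $r\in[s]$.
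\end{description}
They make $x_0^A$ integrable for $A\in\cA$ (Lemma \ref{expand}). For nonempty
$I\in\cA$, put
\[
m_I=\sum_{A\in\cA,\ A\supseteq I}h_A\,E\big[x_0^{A\setminus I}\big].
\]
In the product case, $m_I$ is the mean of the product of the factors outside
$I$. Let $\{y_k\}$ be the centered stationary Gaussian process in $\R^s$ with
covariances $\gamma_{ij}(t)=E[x_0^{(i)}x_t^{(j)}]$. The \emph{Gaussian model}
of $S_n$ is
\[
G_n=\sum_{k=1}^n\ \sum_{\emptyset\ne I\in\cA}m_I\wick{y_k^I}.
\]
The covariance of two Gaussian Wick products is a permanent
\cite[Chapter 3]{Ja}, so
\begin{equation}\label{var}
v_n^2:=E[G_n^2]=\sum_{|t|<n}(n-|t|)\sum_{|I|=|J|\ge1}m_Im_J
\operatorname{per}\big(\gamma_{ij}(t)\big)_{i\in I,\,j\in J}.
\end{equation}

\begin{theorem}\label{main}
Assume Conditions (Int) and (Var).
\begin{enumerate}
\item[(a)] If MSLLN$(p)$ holds, then $E|d_0|^p<\infty$ and $v_n=o(n^{1/p})$.
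Conversely, it holds if $E|d_0|^p<\infty$ and
$\sum_j2^{-2j/p}v_{2^j}^2<\infty$. In particular, it holds for
$p<\beta\wedge\frac1H$ and fails for $p>\beta\wedge\frac1H$, where
$1/0=\infty$ and
\[
\beta=\sup\{q:E|d_0|^q<\infty\},\qquad
H=\limsup_{n\to\infty}\frac{\log(1+v_n)}{\log n}.
\]
\item[(b)] Suppose that $E|\xi_0|^\rho<\infty$ for some $\rho>2$. Then
MSLLN$(p)$ holds if and only if
\begin{equation}\label{criterion}
E|d_0|^p<\infty\qquad\text{and}\qquad n^{-1/p}G_n\to0\quad\text{a.s.}
\end{equation}
More precisely, if $E|d_0|^p<\infty$ and $b_nn^{-1/p}$ is positive and
nondecreasing, then $\limsup|S_n|/b_n$ and $\limsup|G_n|/b_n$ are a.s.\ equal
to the same constant in $[0,\infty]$.
\item[(c)] Part (b) is false for $\rho=2$. For every $p$ there is an example
with $s=1$, $d_k=x_k$ and $|c_l|\ll(1+|l|)^{-\sigma}$ for some
$\sigma>\frac12$, in which (\ref{criterion}) holds and MSLLN$(p)$ fails.
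\end{enumerate}
\end{theorem}

\begin{remark}
The first condition in (\ref{criterion}) is the MSLLN for independent copies
of $d_0$. The second involves only the covariances and the numbers $m_I$. In
this sense HT and LRD decouple exactly. Part (b) also transfers laws of the
iterated logarithm for LRD Gaussian functionals, such as those of Taqqu
\cite{Ta}, to $S_n$.
\end{remark}

\begin{remark}
Theorem \ref{main} applies to each entry of a tensor product of vector
processes $X_k^{(r)}=\sum_lC^{(r)}_{k-l}\Xi^{(r)}_l$. Let $x_k$ list the
scalar processes $\sum_lC^{(r)}_{k-l,ij}\Xi^{(r)}_{l,j}$, and let $\cA$
consist of the sets which use each $r$ at most once. Then (Int) says that
$E\prod_r(1+|\Xi_0^{(r)}|)<\infty$.
\end{remark}

Our second theorem takes the viewpoint of \cite{KP}, where only a decay rate
of the coefficients is known. It permits infinite variance.
\begin{description}
\item[(Index)] For each $r$, either $0<E[(\xi_0^{(r)})^2]<\infty$, in which
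case we put $\tau_r=2$, or $P(|\xi^{(r)}_0|>t)\asymp t^{-\tau_r}$ as
$t\to\infty$ for some $\tau_r\in(1,2)$.
\item[(Decay)] $\sup_l|l|^{\sigma_r}|c_l^{(r)}|<\infty$ for all $r\in[s]$.
\end{description}
Call a nonempty set $I\subseteq[s]$ \emph{active} if $[s]\setminus I$ has a
partition all of whose blocks $B$ satisfy $E[\xi_0^B]\ne0$. The set $[s]$ is
always active.

\begin{theorem}\label{range}
In the product case, fix an innovation law satisfying (Int) and (Index), and
numbers $\sigma_r>1/\tau_r$. Then MSLLN$(p)$ holds for all coefficients
satisfying (Decay) if and only if
\begin{align}
&E|\xi_0^A|^p<\infty&&\text{for every }A\subseteq[s],\label{momcond}\\
&\sum_{r\in I}\Big(\sigma_r-\frac1{\tau_r}\Big)>1-\frac1p
&&\text{for every active }I.\label{memcond}
\end{align}
\end{theorem}

\begin{remark}\label{compare}
Kouritzin and Paul \cite[Theorem 1]{KP} assume (Decay) with
$\sigma_r\in(\frac12,1]$, that $E|\xi_0|^{s\vee2}<\infty$, and that
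$P(|\xi_0^A|>t)\ll t^{-\alpha_0s/|A|}$ for $|A|>s/2$, where $\alpha_0>1$. For
$s>2$ they obtain MSLLN$(p)$ when
\begin{equation}\label{kp}
p<\alpha_0\wedge\frac2{3-2\min_r\sigma_r}.
\end{equation}
Under their assumptions all $\tau_r=2$, unless the product vanishes
identically. The bound $p<\alpha_0$ gives (\ref{momcond}), using H\"older's
inequality when $|A|\le s/2$. The other bound is (\ref{memcond}) for all
nonempty $I$, active or not. Their cases $s=1$ and $s=2$, and their symmetric
case, follow in the same way; in the last two no singleton is active.

The gain can be large. Take three independent factors of finite variance with
$\sigma_r=\frac23$. Then (\ref{kp}) gives $p<\frac65$ and requires third
moments, while Theorem \ref{range} gives every $p<2$.
\end{remark}

\begin{remark}
For independent coordinates, Theorem \ref{range} gives the range
\[
\frac1p>\max\Big\{\max_r\frac1{\tau_r},\
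1-\sum_{r=1}^s\Big(\sigma_r-\frac1{\tau_r}\Big)\Big\}.
\]
When some $\tau_r<2$, the tails and the memory add up in the second term. Thus
decoupling does not extend to infinite variance.
\end{remark}

\noindent{\bf Note on optimality}:
By Theorem \ref{range}, the second bound in (\ref{kp}) is the correct memory
constraint precisely when some $\{r\}$ with minimal $\sigma_r$ is active
(assuming $\min_r\sigma_r<1$). The endpoint of the memory constraint is always
excluded. The endpoint of the moment constraint is allowed exactly when the
moments are finite there.

For an individual process, Theorem \ref{main}(a) decides MSLLN$(p)$ from
$E|d_0|^p$ and (\ref{var}), except when $p=1/H$ and $2^{-j/p}v_{2^j}$ tends to
zero without being square summable. In that case part (b) reduces the question
to the Gaussian model, for which we do not claim a closed-form test. The extra
moment in (b) is already among the assumptions of \cite{KP} when $s\ge3$.

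\section{Proof of Theorem \ref{main}}
\subsection{Decomposition into Multilinear Forms}
\subsubsection{A maximal inequality}
For a sequence $Z=\{Z_k\}$, let
\[
M_N(Z)=E\sup_{n\ge N}n^{-1/p}\Big|\sum_{k=1}^nZ_k\Big|.
\]
Write $Z\in\cS$ if $M_1(Z)<\infty$ and $M_N(Z)\to0$. This implies
$\sum_{k\le n}Z_k=o(n^{1/p})$ a.s. If $Z_k=\sum_iZ_k^i$ in $L^1$ for each $k$,
then $M_N(Z)\le\sum_iM_N(Z^i)$. By dominated convergence,
\begin{equation}\label{closed}
Z^i\in\cS\ \text{ for all }i\quad\text{and}\quad\sum_iM_1(Z^i)<\infty
\qquad\Longrightarrow\qquad Z\in\cS .
\end{equation}

For $1\le j\le\nu$, let $q_j\in[1,2]$, let $a^{(j)}\in\ell^{q_j}$, and let
$g_j(\xi_0)\in L^{q_j}$ be centered. Put $q=\min_jq_j$,
$\cK=\prod_j\|a^{(j)}\|_{q_j}\|g_j(\xi_0)\|_{q_j}$, and
\begin{equation}\label{form}
Q_k=\dsum_{l_1,\dots,l_\nu}\ \prod_{j=1}^\nu a^{(j)}_{k-l_j}\,g_j(\xi_{l_j}).
\end{equation}
The series is the limit of the forms obtained by truncating the $a^{(j)}$.

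\begin{lemma}\label{forms}
The constants in (i) and (ii) depend only on $\nu$ and $p$.
\begin{enumerate}
\item[(i)] The series (\ref{form}) converges in $L^q$, and $\|Q_0\|_q\ll\cK$.
\item[(ii)] If $p\le q$ and some $a^{(j)}$ vanishes outside an interval of $L$
integers, then $Q\in\cS$ and $M_1(Q)\ll L^{1-1/p}\cK$.
\item[(iii)] If $p\le q$ and some $a^{(j)}\in\ell^1$, then $Q\in\cS$ and
$\|\sum_{k=1}^nQ_k\|_q=O(n^{1/q})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that all $a^{(j)}$ have finite support. Let $\tilde Q_k$ be
(\ref{form}) with the $j$th factor evaluated on the $j$th of $\nu$ independent
copies of $\{\xi_l\}$. By Lemma \ref{decouple} and monotone convergence, it is
enough to bound $\tilde Q$.

(i) We prove the bound for the sum over an arbitrary subset of $\Z^\nu$, by
induction on $\nu$. We may assume $q_1=q$. The sum has the form
$\sum_la^{(1)}_{-l}g_1(\xi_l)R_l$, where the $R_l$ are sums of order $\nu-1$
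in the other copies. Given those copies, Theorem \ref{classic}(a) applies, and
bounds the $q$th moment by
\[
2\sum_l|a_{-l}^{(1)}|^q\,\|g_1(\xi_0)\|_q^q\,\|R_l\|_q^q .
\]
Since $q\le\min_{j\ge2}q_j$, the induction hypothesis bounds $\|R_l\|_q$ as
required.

(ii) Say that $a^{(1)}$ has the short support, and fix $u\in\{1,\dots,L\}$.
The variables $\tilde Q_{u+(i-1)L}$, $i\ge1$, use disjoint sets of sites of
the first copy. Given the other copies they are independent and centered, so
they are identically distributed martingale differences. If $t\ge1$ of their
indices lie in $[1,n]$, then $n\ge u+(t-1)L\ge ut$. Therefore
\[
\sup_nn^{-1/p}\Big|\sum_{k=1}^n\tilde Q_k\Big|
\le\sum_{u=1}^Lu^{-1/p}\,
\sup_tt^{-1/p}\Big|\sum_{i=1}^t\tilde Q_{u+(i-1)L}\Big|.
\]
Lemma \ref{mart} and (i) give $M_1(\tilde Q)\ll L^{1-1/p}\cK$. Lemma
\ref{mart} also gives almost sure convergence in each residue class, so
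$M_N(\tilde Q)\to0$.

For general coefficients, multilinearity and these bounds show that the
truncations are Cauchy in $L^q$, and in case (ii) also for $M_1$. Fatou's
lemma preserves the bounds. Applying (\ref{closed}) to the differences along a
rapidly converging subsequence gives $Q\in\cS$.

(iii) Split the summable sequence into point masses. By (ii) with $L=1$ and
(\ref{closed}), $Q\in\cS$. For a single point mass the $\tilde Q_k$ are
conditionally independent and centered. Theorem \ref{classic}(a), Lemma
\ref{decouple} and (i) then give $\|\sum_{k\le n}Q_k\|_q\ll n^{1/q}\cK$. Now
sum over the point masses.
\end{proof}

\subsubsection{The Wick expansion}
For later use in Theorem \ref{range}, we weaken (Var) here to
\begin{description}
\item[(Sum)] For each $r$ there is $q_r\in(1,2]$ with
$\xi_0^{(r)}\in L^{q_r}$ and $c^{(r)}\in\ell^{q_r}$.
\end{description}
By the Cauchy--Schwarz inequality, $c^B=\prod_{r\in B}c^{(r)}$ belongs to
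$\ell^1$ whenever $|B|\ge2$. For $I\in\cA$ and $\pi\in\Pi(I)$, let
\[
Q_k^\pi=\dsum_{(l_B)_{B\in\pi}}\ \prod_{B\in\pi}c^B_{k-l_B}\wick{\xi_{l_B}^B},
\]
with $Q_k^\pi=1$ if $I=\emptyset$. These series converge in $L^1$ by Lemma
\ref{forms}(i), with exponent $q_r$ for a block $\{r\}$ and exponent $1$ for
larger blocks. When $\pi$ is the partition of $I$ into singletons, we write
$X_{I,k}$ for $Q_k^\pi$. The next identity is a multivariate form of the
expansion in \cite{Su,AT}.

\begin{lemma}\label{expand}
Assume (Int) and (Sum), and let $A\in\cA$. Then $x_k^A\in L^1$ and
\begin{equation}\label{exp}
x_k^A=\sum_{I\subseteq A}E\big[x_0^{A\setminus I}\big]
\sum_{\pi\in\Pi(I)}Q_k^\pi .
\end{equation}
Moreover, $E[x_0^A]=0$ unless $A$ has a partition all of whose blocks satisfy
$E[\xi_0^B]\ne0$.
\end{lemma}

\begin{proof}
Take finitely supported coefficients, and commuting variables $t^{(r)}$,
$r\in A$, whose squares are zero. With $B$ ranging over the subsets of $A$,
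(\ref{wick}) gives
\begin{align*}
\sum_Bt^Bx_k^B
&=\prod_l\prod_{r\in A}\big(1+t^{(r)}c^{(r)}_{k-l}\xi_l^{(r)}\big)\\
&=\prod_l\Big(\sum_Bt^Bc^B_{k-l}E[\xi_0^B]\Big)\
\prod_l\Big(\sum_Bt^Bc_{k-l}^B\wick{\xi_l^B}\Big).
\end{align*}
By independence, the first product on the last line is $\sum_Bt^BE[x_0^B]$.
Comparing coefficients of $t^A$ yields (\ref{exp}), and also
\[
E[x_0^A]=\sum_{\pi\in\Pi(A)}\ \prod_{B\in\pi}E[\xi_0^B]\
\dsum_{(l_B)}\ \prod_{B\in\pi}c^B_{l_B}.
\]
Only partitions without singletons contribute here, and for these the inner
series converges absolutely under (Sum).

Now truncate general coefficients. The right side of (\ref{exp}) converges in
$L^1$, and the left side converges in probability to $x_k^A$. Hence the left
side converges in $L^1$, and both formulas pass to the limit.
\end{proof}

Consequently,
\begin{equation}\label{dexp}
d_k-d=\sum_{\emptyset\ne I\in\cA}m_I\sum_{\pi\in\Pi(I)}Q_k^\pi .
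\end{equation}
The contribution to $S_n$ of the partitions into singletons is
\[
T_n=\sum_{k=1}^n\ \sum_{\emptyset\ne I\in\cA}m_IX_{I,k}.
\]

\subsection{Light-tailed Part of Theorem \ref{main}}\label{light}
For the rest of this section, (Int) and (Var) hold. We may assume that $\xi_0$
is not a.s.\ zero. Write $\xi_l=\Gamma\varepsilon_l$, where $\Gamma$ is a
matrix and $\varepsilon_l$ is a linear function of $\xi_l$ with identity
covariance. Let $\{\varepsilon_l'\}$ be an independent i.i.d.\ sequence of
standard Gaussian vectors of the same dimension.

By a \emph{chaos} we mean an $L^2$-convergent linear combination of monomials
of degree at most $s$ in the coordinates of the $\varepsilon_l$, where no
monomial uses a site twice. We allow $\varepsilon_l$ to be replaced by
$\varepsilon_l'$ on any fixed set of sites. The monomials are orthonormal. By
Lemma \ref{forms}(i), $T_n$ is a chaos. Let $T_n'$ be the chaos with the same
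coefficients in the $\varepsilon_l'$.

Realize $\{y_k\}$ as (\ref{lin}) with innovations $\Gamma\varepsilon_l'$.
Comparing (\ref{exp}) for this process with the recursion (\ref{wick}) shows
that $\wick{y_k^I}$ is the sum of the Gaussian forms $Q_k^\pi$ over
$\pi\in\Pi(I)$. Every such form with a block of size at least two is covered
by Lemma \ref{forms}(iii), with $q=2$. Hence
\begin{equation}\label{gauss}
G_n-T_n'=o(n^{1/p})\ \text{ a.s.},\qquad
\|T_n\|_2=\|T_n'\|_2=v_n+O(\sqrt n).
\end{equation}

\subsubsection{The variance criterion}
\begin{lemma}\label{varcrit}
If $T_n=o(n^{1/p})$ a.s., then $v_n=o(n^{1/p})$. If
$\sum_j2^{-2j/p}v_{2^j}^2<\infty$, then $T_n=o(n^{1/p})$ a.s.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{pz}) and (\ref{gauss}). For the second,
$u_i=2^{-i/p}\|T_{2^i}\|_2$ is square summable by (\ref{gauss}). Lemma
\ref{dyadic} gives
\[
2^{-j/p}\Big\|\max_{n\le2^j}|T_n|\Big\|_2
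\le\sum_{i=0}^j2^{-(j-i)(1/p-1/2)}u_i .
\]
The right side is the convolution of an $\ell^1$ sequence with an $\ell^2$
sequence. Thus $\sum_j2^{-2j/p}\max_{n\le2^j}T_n^2$ has finite mean, and its
terms tend to zero a.s.
\end{proof}

\subsubsection{Comparison with Gaussian innovations}
\begin{lemma}\label{univ}
Let $E|\xi_0|^\rho<\infty$ for some $\rho>2$, and let $b_nn^{-1/p}$ be
positive and nondecreasing. Then $\Lambda=\limsup|T_n|/b_n$ and
$\Lambda'=\limsup|T_n'|/b_n$ are a.s.\ equal to the same constant.
\end{lemma}

\begin{proof}
We may assume $\rho\le3$. Let $\theta$ be the shift of the innovations. Since
$T_n\circ\theta=T_{n+1}-T_1$ and $b_n\uparrow\infty$, we have
$\Lambda\circ\theta\ge\Lambda$. Both sides have the same law, so $\Lambda$ is
invariant, and is constant by ergodicity. The same holds for $\Lambda'$. If
both constants are infinite we are done. Otherwise $T_n/b_n$ or $T_n'/b_n$ is
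tight, and we may apply (\ref{pz}). Together with the assumption on $b_n$,
this gives
\begin{equation}\label{bn}
\|T_n\|_2=\|T_n'\|_2\ll b_n,\qquad b_t\le(t/n)^{1/p}b_n\quad(t\le n).
\end{equation}

\noindent\textbf{Step 1: Influences.}
For a chaos $Y$, let $\iota_l(Y)$ be the $L^2$ norm of the sum of its terms
which use the site $l$. This is a seminorm bounded by $\|Y\|_2$, and
$\sum_l\iota_l(Y)^2\le s\|Y\|_2^2$. As
$T_n\circ\theta^t-T_n=T_t\circ\theta^n-T_t$, we get
\[
\iota_l(T_n)=\iota_{l+t}(T_n\circ\theta^t)\le\iota_{l+t}(T_n)+2\|T_t\|_2 .
\]
Average over $1\le t\le N=\lceil\sqrt n\,\rceil$. By the Cauchy--Schwarz
inequality and (\ref{bn}),
\[
\sup_l\iota_l(T_n)\ll N^{-1/2}b_n+b_N\ll n^{-1/4}b_n .
\]
Hence $\sum_l\iota_l(T_n/b_n)^\rho\ll n^{-(\rho-2)/4}$. Fix an integer
$K\ge8\rho/(\rho-2)$, and put $n_i=i^K$, $Y_i=T_{n_i}/b_{n_i}$ and
$Y_i'=T'_{n_i}/b_{n_i}$. Then
\begin{equation}\label{infl}
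\Big(\sum_l\iota_l(Y_i)^\rho\Big)^{1/\rho}\ll i^{-2}.
\end{equation}

\noindent\textbf{Step 2: Passing to the subsequence.}
Lemma \ref{dyadic} and (\ref{bn}) give
$\|\max_{n\le2^j}|T_n|\|_2\ll b_{2^j}$. Since $n_{i+1}-n_i\ll n_i/i$,
stationarity and (\ref{bn}) show that, for large $i$,
\[
b_{n_i}^{-1}\Big\|\max_{n_i\le n\le n_{i+1}}|T_n-T_{n_i}|\Big\|_2\ll i^{-1/p}.
\]
This is square summable, so $\Lambda=\limsup|Y_i|$ a.s. Likewise,
$\Lambda'=\limsup|Y_i'|$ a.s.

\smallskip\noindent\textbf{Step 3: Replacing the innovations.}
Let $0<\lambda<\lambda'$. Choose a smooth $\phi:\R\to[0,1]$ which equals $1$
on $[-\lambda,\lambda]$ and $0$ outside $[-\lambda',\lambda']$. For $J\le J'$,
put $\Phi(u)=\prod_{i=J}^{J'}\phi(u_i)$. The partial derivatives of $\Phi$ of
order at most three are bounded uniformly in $J$ and $J'$. So the remainder in
the second order Taylor expansion of $\Phi(u+w)$ at $u$ is
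\[
\ll\|w\|_{\ell^1}^2\wedge\|w\|_{\ell^1}^3\le\|w\|_{\ell^1}^\rho .
\]

Keep only the monomials whose sites all lie in a given finite set. This does
not increase any $\iota_l$. Replace $\varepsilon_l$ by $\varepsilon_l'$ one
site at a time. At site $l$, the $i$th coordinate changes from
$U_i+\langle\varepsilon_l,R_i\rangle$ to
$U_i+\langle\varepsilon_l',R_i\rangle$, where $(U_i,R_i)_i$ is independent of
$(\varepsilon_l,\varepsilon_l')$. The Taylor terms at $U$ of order at most two
have equal means in the two cases. By Minkowski's inequality and Lemma
\ref{chaos}, each remainder has mean absolute value
$\ll(\sum_{i=J}^{J'}\iota_l(Y_i))^\rho$.

Sum over $l$, and let the finite set increase to $\Z$. Minkowski's inequality
in $\ell^\rho$ and (\ref{infl}) give
\[
|E\Phi(Y)-E\Phi(Y')|
\ll\sum_l\Big(\sum_{i\ge J}\iota_l(Y_i)\Big)^\rho
\ll\Big(\sum_{i\ge J}i^{-2}\Big)^\rho\ll J^{-\rho}.
\]
Letting $J'\to\infty$, we obtain
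\[
P\Big(\sup_{i\ge J}|Y_i'|\le\lambda'\Big)
\ge P\Big(\sup_{i\ge J}|Y_i|\le\lambda\Big)-O(J^{-\rho}).
\]
If $\Lambda<\lambda$, the right side tends to one, so $\Lambda'\le\lambda'$.
Thus $\Lambda'\le\Lambda$. Exchanging $Y$ and $Y'$ gives the reverse
inequality.
\end{proof}

\subsection{Heavy-Tailed Part of Theorem \ref{main}}
If every $\xi_0^A$ lies in $L^p$, then $S_n-T_n=o(n^{1/p})$ a.s.\ by Lemma
\ref{forms}(iii). However, terms of (\ref{dexp}) may cancel, so these moments
need not be necessary. The next lemma shows that only $E|d_0|^p$ matters.

\begin{lemma}\label{heavy}
If $E|d_0|^p<\infty$, then $S_n-T_n=o(n^{1/p})$ a.s. If $E|d_0|^p=\infty$,
then MSLLN$(p)$ fails.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $\xi_0$. Let $V\subset L^1(\mu)$ be the
finite-dimensional space spanned by the functions $z^A$, $A\in\cA$, and let
$V_p=V\cap L^p(\mu)$. The constants and the coordinates belong to $V_p$.

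For each $l$, separating the term with site $n+l$ in $x_n$ gives
\[
d_n=F_{l,n}(\xi_{n+l}).
\]
Here $F_{l,n}$ is a random element of $V$ which depends only on the other
sites, and whose law does not depend on $n$. It is integrable, by Lemma
\ref{expand} with $c_{-l}$ replaced by zero. We distinguish two cases, and
show that $E|d_0|^p$ is finite in the first and infinite in the second.

\smallskip\noindent\textbf{Case 1:} $F_{l,0}\in V_p$ a.s., for every $l$.\\
Take any linear projection $\Psi_0$ of $V$ onto $V_p$, and put
$\Psi g=\Psi_0g+\int(g-\Psi_0g)\,d\mu$. Then $\Psi$ is a projection onto $V_p$
which preserves means.

For a finite nonempty $U\subset\Z$, let $D_U$ be the sum of the finitely many
terms of (\ref{dexp}), at $k=0$, whose set of sites is $U$. We regard $D_U$ as
an element of $V^{\otimes U}\subset L^1(\mu^U)$. The Wick products are
centered and the series converge in $L^1$, so
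\[
E[d_0-d\mid\xi_j,\ j\in U]=\sum_{\emptyset\ne U'\subseteq U}D_{U'}.
\]
Fix $l\in U$. As a function of $\xi_l$, the left side is
$E[F_{l,0}\mid\xi_j,\ j\in U\setminus\{l\}]-d$. It therefore lies in $V_p$ for
almost all values of the other variables. By induction on $|U|$, the same is
true of $D_U$. Hence applying $\Psi$ in any one variable leaves $D_U$
unchanged, and so $\Psi^{\otimes U}D_U=D_U$.

Let $\hat Q^\pi$ be $Q^\pi$ with each Wick product replaced by its image under
$\Psi$. Summing over $U\subseteq[-N,N]$, letting $N\to\infty$ and shifting, we
see that (\ref{dexp}) holds with $\hat Q^\pi$ in place of $Q^\pi$. All the
factors are now centered and in $L^p$. We may thus use Lemma \ref{forms} with
exponent $2$ for singletons and exponent $p$ for larger blocks. Part (i) gives
$E|d_0|^p<\infty$. The forms $X_{I,k}$ are unchanged, since $\Psi$ fixes the
coordinates. Every other form has a coefficient sequence $c^B\in\ell^1$, so
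part (iii) gives $S_n-T_n=o(n^{1/p})$ a.s.

\smallskip\noindent\textbf{Case 2:} $P(F_{l,0}\notin V_p)>0$ for some $l$.\\
Fubini's theorem gives $E|d_0|^p=\infty$. Let $e=(e_1,\dots,e_\nu)$ be a basis
of the smallest subspace of $V$ which contains $F_{l,0}$ a.s. Then
$E|e(\xi_0)|^p=\infty$, and
\[
d_n=\langle e(\xi_{n+l}),R_n\rangle\quad\text{a.s.},
\]
where the $R_n$ are identically distributed and $R_n$ is independent of
$\xi_{n+l}$. By minimality, the continuous function
$u\mapsto E[1\wedge|\langle u,R_0\rangle|]$ is positive on the unit sphere.
Call its minimum there $2\delta$. Then
$P(|\langle u,R_0\rangle|\ge\delta|u|)\ge\delta$ for every $u$.

The events $A_n=\{|e(\xi_{n+l})|>n^{1/p}\}$ are independent, and
$\sum_nP(A_n)=\infty$. Put $B_n=A_n\cap\{|d_n|\ge\delta n^{1/p}\}$.
Conditioning on $\xi_{n+l}$ gives $P(B_n)\ge\delta P(A_n)$. For $n\ne n'$ it
follows that
\[
P(B_n\cap B_{n'})\le P(A_n)P(A_{n'})\le\delta^{-2}P(B_n)P(B_{n'}).
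\]
By Theorem \ref{classic}(c), $P(B_n\text{ i.o.})\ge\delta^2$. Since
$d_n-d=S_n-S_{n-1}$, MSLLN$(p)$ fails.
\end{proof}

\subsection{Final Rate of Convergence for Theorem \ref{main}}
By Lemma \ref{heavy}, MSLLN$(p)$ holds if and only if $E|d_0|^p<\infty$ and
$T_n=o(n^{1/p})$ a.s. Part (a) now follows from Lemma \ref{varcrit}.

For part (b), let $E|d_0|^p<\infty$. As $b_n\ge b_1n^{1/p}$, Lemma
\ref{heavy} and (\ref{gauss}) show that $S_n-T_n$ and $G_n-T_n'$ are $o(b_n)$
a.s. Lemma \ref{univ} gives the equality of the upper limits, and the choice
$b_n=n^{1/p}$ gives (\ref{criterion}). It remains to construct the example in
part (c).

\subsubsection{Construction of the example}
For $j\ge2$, let $J=J(j)$ be the power of two with $J\le j<2J$. Put $a_2=0$,
$a_{j+1}=a_j+4^J$ and $w_j=2^{j/p-J}J^{-1/4}$. Define triangular waves on $\Z$
by
\[
f_j(a_j+u)=w_j\operatorname{dist}(2^{-j}u,2\Z),\qquad 0\le u\le4^J,
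\]
with $f_j=0$ elsewhere. Each wave vanishes at both ends of its interval. Let
$f=\sum_jf_j$ and $c_l=f(l)-f(l-1)$. For $a_j<l\le a_{j+1}$ we have
$l\le2J4^J$ and
\[
|c_l|\le w_j2^{-j}\le(4^J)^{-(1-\frac1{2p})}.
\]
So $|c_l|\ll(1+|l|)^{-\sigma}$ for every
$\sigma\in(\frac12,1-\frac1{2p})$.

Let $\xi_0$ be symmetric. For $J=2,4,8,\dots$, let $|\xi_0|$ take the value
$t_J=2^{J+1}J^{1/4}$ with probability $4^{-J}/J$, and let $\xi_0=0$ otherwise.
Then $E\xi_0^2=4\sum_JJ^{-1/2}<\infty$. With $d_k=x_k$,
\begin{equation}\label{exsum}
S_n=\sum_{u\in\Z}\big(f(u+n)-f(u)\big)\,\xi_{-u}.
\end{equation}

\subsubsection{The Gaussian model converges}
The height and the slope of $f_j$ give
$\|f_j(\cdot+n)-f_j\|_2\le2^{J+1}w_j(1\wedge n2^{-j})$. Hence
\[
v_n\ll\sum_{j\ge2}2^{j/p}j^{-1/4}(1\wedge n2^{-j})\ll n^{1/p}(\log2n)^{-1/4}.
\]
Here $G_n$ is Gaussian, so $\|G_n\|_8\ll v_n$. Lemma \ref{dyadic} yields
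$2^{-j/p}\|\max_{n\le2^j}|G_n|\|_8\ll j^{-1/4}$. The eighth powers are
summable, and (\ref{criterion}) follows.

\subsubsection{The strong law fails}
Let $E_j$ be the set of points $a_j+u$ with $0\le u<4^J/2$ and
$(u\bmod2^j)<2^{j-2}$. These sets are disjoint, and $|E_j|=4^J/8$. Since
$\operatorname{dist}(z+1,2\Z)=1-\operatorname{dist}(z,2\Z)$, every
$u\in E_j$ satisfies
\[
|f(u+2^j)-f(u)|\ge w_j/2=2^{j/p}/t_J .
\]
Moreover,
\[
\sum_j\sum_{u\in E_j}P\big(|\xi_{-u}|=t_{J(j)}\big)=\sum_j\frac1{8J(j)}=\infty .
\]
By the second Borel--Cantelli lemma, there are a.s.\ infinitely many $j$ for
which (\ref{exsum}), at $n=2^j$, has a term of modulus at least $2^{j/p}$.
Condition on all the $|\xi_l|$. For each such $j$, Theorem \ref{classic}(d)
shows that $|S_{2^j}|\ge2^{j/p}$ with conditional probability at least
$\frac12$. By Fatou's lemma, $P(|S_{2^j}|\ge2^{j/p}\text{ i.o.})\ge\frac12$.
This completes the proof of Theorem \ref{main}.\hfill$\Box$

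\section{Proof of Theorem \ref{range}}
\subsection{Sufficiency}
If $\tau_r=2$, put $q_r=2$. If $\tau_r<2$, then (\ref{momcond}) forces
$p<\tau_r$, and we take $q_r\in[p,\tau_r)$ close to $\tau_r$. We can arrange
that $\delta_r=\sigma_r-1/q_r>0$ for all $r$, and that
$\delta_I=\sum_{r\in I}\delta_r>1-1/p$ for all active $I$.

Now (Sum) holds, and so does (\ref{dexp}). By (\ref{momcond}) and Lemma
\ref{forms}(iii), each form with a block of size at least two lies in $\cS$.
By Lemma \ref{expand}, $m_I=0$ unless $I$ is active. It remains to treat
$\{X_{I,k}\}_k$ for active $I$.

For $r\in I$, split $c^{(r)}$ into its restrictions to the sets
$\{l:2^j\le1+|l|<2^{j+1}\}$, $j\ge0$. The $j$th piece is supported in an
interval of $2^{j+2}$ integers, and has $\ell^{q_r}$ norm
$\ll2^{-j\delta_r}$. This splits $X_{I,k}$ into forms indexed by
$(j_r)_{r\in I}$. Apply Lemma \ref{forms}(ii) to the factor with the smallest
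$j_r$. Each form lies in $\cS$, and satisfies
\[
M_1\ll2^{(1-1/p)\min_rj_r-\sum_r\delta_rj_r}
\le2^{-\epsilon\sum_r\delta_rj_r},\qquad
\epsilon=1-\frac{1-1/p}{\delta_I}>0,
\]
because $\delta_I\min_rj_r\le\sum_r\delta_rj_r$. These bounds are summable, so
(\ref{closed}) gives MSLLN$(p)$.

\subsection{Necessity}
Assume that MSLLN$(p)$ holds for all coefficients satisfying (Decay).

\subsubsection{The moment condition}
Given $A$, take $x_k^{(r)}=\xi_k^{(r)}$ for $r\in A$ and
$x_k^{(r)}=\xi_{k+r}^{(r)}$ for $r\notin A$. The variables $d_{(s+1)k}$ are
i.i.d., and are $o(k^{1/p})$ a.s. By the Borel--Cantelli lemma,
\[
E|\xi_0^A|^p\prod_{r\notin A}E|\xi_0^{(r)}|^p=E|d_0|^p<\infty .
\]
No coordinate vanishes a.s., so (\ref{momcond}) follows.

\subsubsection{The memory condition}
Let $I$ be active, and let $B_1,\dots,B_b$ partition $[s]\setminus I$ with
$E[\xi_0^{B_i}]\ne0$. For $r\in B_i$, take $x_k^{(r)}=\xi^{(r)}_{k+i}$. The
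product $R_k=x_k^{[s]\setminus I}$ then has nonzero mean.

Let $N$ run through the powers of $s+1$. The intervals $(2rN,2(r+1)N]$,
$r\in[s]$, are disjoint for distinct pairs $(r,N)$. For $r\in I$, put
$c_l^{(r)}=N^{-\sigma_r}$ on each interval $(2rN,2(r+1)N]$, and $c_l^{(r)}=0$
elsewhere. These coefficients satisfy (Decay).

Fix $N$, and let $\{\xi_l^*\}$ be an independent copy of the innovations. For
$r\in I$, put
\[
W_r=\{l:2rN\le-l<(2r+1)N\},\qquad
U_r=\sum_{l\in W_r}\big(\xi_l^{(r)}-\xi_l^{*(r)}\big).
\]
If $1\le k\le N$ and $l\in W_r$, then $k-l\in(2rN,2(r+1)N]$. Hence replacing
$\xi_l$ by $\xi_l^*$ on $W_r$ subtracts $N^{-\sigma_r}U_r$ from $x_k^{(r)}$,
and changes no other coordinate of $x_k$. For $J\subseteq I$, let $S_N^J$ be
$S_N$ after this replacement on $\bigcup_{r\in J}W_r$. Then
\begin{equation}\label{mixed}
\sum_{J\subseteq I}(-1)^{|J|}S_N^J
=\Big(\sum_{k=1}^NR_k\Big)\prod_{r\in I}N^{-\sigma_r}U_r .
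\end{equation}
Each $S_N^J$ has the law of $S_N$, so the left side is $o(N^{1/p})$ in
probability.

On the right, $N^{-1}\sum_{k\le N}R_k\to E[R_0]\ne0$ by the ergodic theorem.
The $U_r$ are independent, and
\[
\liminf_NP\big(|U_r|\ge N^{1/\tau_r}\big)>0 .
\]
For $\tau_r=2$ this follows from the central limit theorem. For $\tau_r<2$ it
follows from Theorem \ref{classic}(d), since for large $t$,
\[
P\big(|\xi_0^{(r)}-\xi_0^{*(r)}|\ge t\big)
\ge P\big(|\xi_0^{(r)}|\ge2t\big)\,P\big(|\xi_0^{(r)}|\le t\big)
\asymp t^{-\tau_r}.
\]
Thus, with probability bounded away from zero, (\ref{mixed}) is at least a
constant times $N^{1-\sum_{r\in I}(\sigma_r-1/\tau_r)}$ in modulus. This
exponent must be less than $1/p$, which is (\ref{memcond}).\hfill$\Box$

\appendix
\section{Technical Lemmas}
These four lemmas are known in substance. We include short proofs of the
versions used above. The first is a case of the inequality of de la Pe\~na
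\cite{dlP}.

\begin{lemma}\label{decouple}
Let $Q$ and $\tilde Q$ be as in the proof of Lemma \ref{forms}, with finitely
supported coefficients. For every seminorm $\mathcal N$ on $\R^n$ and every
$\rho\ge1$,
\[
\|\mathcal N(Q_1,\dots,Q_n)\|_\rho
\le\nu^\nu\,\|\mathcal N(\tilde Q_1,\dots,\tilde Q_n)\|_\rho .
\]
\end{lemma}

\begin{proof}
Give the sites independent uniform colours $\chi(l)\in[\nu]$. Let $Q^\chi$
keep the terms with $\chi(l_j)=j$ for all $j$. Then $Q$ is $\nu^\nu$ times the
average of $Q^\chi$ over $\chi$. For fixed $\chi$, the sequence $Q^\chi$ has
the law of $\tilde Q^\chi$. The latter is the conditional expectation of
$\tilde Q$ given, at each site $l$, the innovation of copy $\chi(l)$. Apply
Jensen's inequality twice.
\end{proof}

\begin{lemma}\label{mart}
If $D_t\in L^p$ are identically distributed martingale differences, then
$D\in\cS$ and $M_1(D)\le C_p\|D_1\|_p$.
\end{lemma}

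\begin{proof}
Let $\|D_1\|_p=1$. By Fubini's theorem,
\[
\sum_tt^{-2/p}E\big[D_1^2;|D_1|^p\le t\big]
+\sum_tt^{-1/p}E\big[|D_1|;|D_1|^p>t\big]\le C_p .
\]
Split $D_t$ according to whether $|D_t|^p\le t$, and center both parts
conditionally. This writes $R_n=\sum_{t\le n}t^{-1/p}D_t$ as an $L^2$-bounded
martingale plus a series which converges absolutely in $L^1$. So $R_n$
converges a.s., and $E\sup_n|R_n|\ll1$ by Doob's inequality. Summation by
parts gives $n^{-1/p}|\sum_{t\le n}D_t|\le2\sup_t|R_t|$. Kronecker's lemma and
dominated convergence finish the proof.
\end{proof}

The next lemma is the dyadic maximal inequality; see Wu \cite{Wu}.

\begin{lemma}\label{dyadic}
If $R_n$ are the partial sums of a stationary sequence and $\rho\ge1$, then
\[
\Big\|\max_{n\le2^j}|R_n|\Big\|_\rho
\le\sum_{i=0}^j2^{(j-i)/\rho}\|R_{2^i}\|_\rho .
\]
\end{lemma}

\begin{proof}
Each interval $[1,n]$ is a disjoint union of dyadic blocks of distinct
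lengths. There are $2^{j-i}$ blocks of length $2^i$ in $[1,2^j]$, and the
largest of their sums in modulus has $L^\rho$ norm at most
$2^{(j-i)/\rho}\|R_{2^i}\|_\rho$.
\end{proof}

Moment comparisons of the following kind go back to Krakowiak and Szulga
\cite{KrS}; see also \cite{MOO}.

\begin{lemma}\label{chaos}
There is $\delta>0$ such that every chaos $Y$, in the sense of Subsection
\ref{light}, satisfies
\begin{equation}\label{pz}
P\big(|Y|\ge\delta\|Y\|_2\big)\ge\delta .
\end{equation}
If $\rho>2$ and $E|\xi_0|^\rho<\infty$, then $\|Y\|_\rho\ll\|Y\|_2$. The
constants depend only on $s$, $\rho$ and the law of $\xi_0$.
\end{lemma}

\begin{proof}
We show by induction on the degree that $\|Y\|_a\asymp\|Y\|_2$ for
$a=\frac32$, and for $a=\rho$ when that moment exists. It suffices to treat
finite sums. Grouping monomials by their largest site gives the martingale
decomposition $Y=EY+\sum_lD_l$, with $D_l=\langle\varepsilon_l,R_l\rangle$.
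The coordinates of $R_l$ are chaoses of lower degree in earlier sites.

All norms on a finite-dimensional space are equivalent, so
$\|\langle\varepsilon_l,u\rangle\|_a\asymp|u|$, and likewise for
$\varepsilon_l'$. Independence and the induction hypothesis now give
$\|D_l\|_a\asymp\|D_l\|_2$. By Theorem \ref{classic}(b) and orthogonality,
$\|Y\|_2\ll\|Y\|_{3/2}$ and $\|Y\|_\rho\ll\|Y\|_2$, which completes the
induction. Finally, if $\|Y\|_2=1$, H\"older's inequality gives
$E|Y|^{3/2}\le\delta^{3/2}+P(|Y|\ge\delta)^{1/4}$. This implies (\ref{pz}) for
small $\delta$.
\end{proof}

\section{Classical Theorems}
\begin{theorem}\label{classic}
In (a), (b) and (d), the sums are finite.
\begin{enumerate}
\item[(a)] (von Bahr and Esseen \cite{vBE}) If the $Z_i$ are independent and
centered, and $1\le q\le2$, then $E|\sum Z_i|^q\le2\sum E|Z_i|^q$.
\item[(b)] (Burkholder \cite{Bu}) For martingale differences $D_i$ and
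$1<a<\infty$, we have $\|\sum D_i\|_a\asymp\|(\sum D_i^2)^{1/2}\|_a$, with
constants depending only on $a$. By Minkowski's inequality and its reverse,
$\|\sum D_i\|_a^2\ll\sum\|D_i\|_a^2$ for $a\ge2$, and
$\sum\|D_i\|_a^2\ll\|\sum D_i\|_a^2$ for $a\le2$.
\item[(c)] (Kochen and Stone \cite{KoS}) If $\sum_nP(B_n)=\infty$, then
\[
P(B_n\text{ i.o.})\ge\limsup_{N\to\infty}
\frac{\big(\sum_{n\le N}P(B_n)\big)^2}{\sum_{n,n'\le N}P(B_n\cap B_{n'})}.
\]
\item[(d)] (L\'evy; see \cite[Chapter 2]{LT}) If the $Z_i$ are independent and
symmetric, then $P(\max_i|Z_i|\ge t)\le2P(|\sum Z_i|\ge t)$ for $t>0$.
\end{enumerate}
\end{theorem}

\begin{thebibliography}{99}

\bibitem{LS} S.~Louhichi and P.~Soulier.
Marcinkiewicz--Zygmund strong laws for infinite variance time series.
{\em Stat. Inference Stoch. Process.}, 3:31--40, 2000.

\bibitem{ZCS} T.~Zhang, P.~Chen, and S.~H. Sung.
Convergence rates in the law of large numbers for long-range dependent linear
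processes. {\em J. Inequal. Appl.}, 2017:241, 2017.

\bibitem{GKM} D.~Grahovac, P.~Kevei, and D.~Mihal\v{c}i\'c.
Marcinkiewicz--Zygmund-type SLLN for mixed moving average processes.
arXiv:2601.14748, 2026.

\bibitem{KS} M.~A. Kouritzin and S.~Sadeghi.
Marcinkiewicz law of large numbers for outer products of heavy-tailed,
long-range dependent data. {\em Adv. Appl. Probab.}, 48:349--368, 2016.

\bibitem{KP} M.~A. Kouritzin and S.~Paul.
On almost sure limit theorems for heavy-tailed products of long-range
dependent linear processes. {\em Stochastic Process. Appl.}, 2022.
arXiv:2007.06083.

\bibitem{Su} D.~Surgailis.
Zones of attraction of self-similar multiple integrals.
{\em Lith. Math. J.}, 22:327--340, 1982.

\bibitem{AT} F.~Avram and M.~S. Taqqu.
Noncentral limit theorems and Appell polynomials.
{\em Ann. Probab.}, 15:767--775, 1987.

\bibitem{HH} H.-C. Ho and T.~Hsing.
Limit theorems for functionals of moving averages.
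{\em Ann. Probab.}, 25:1636--1669, 1997.

\bibitem{Va} M.~Vai\v{c}iulis.
Convergence of sums of Appell polynomials with infinite variance.
{\em Lith. Math. J.}, 43, 2003.

\bibitem{HK} L.~Horv\'ath and P.~Kokoszka.
Sample autocovariances of long-memory time series.
{\em Bernoulli}, 14:405--418, 2008.

\bibitem{SH} A.~Sly and C.~Heyde.
Nonstandard limit theorem for infinite variance functionals.
{\em Ann. Probab.}, 36:796--805, 2008.

\bibitem{BT} S.~Bai and M.~S. Taqqu.
Convergence of long-memory discrete $k$th order Volterra processes.
{\em Stochastic Process. Appl.}, 125:2026--2053, 2015.

\bibitem{dlP} V.~H. de~la Pe\~na.
Decoupling and Khintchine's inequalities for $U$-statistics.
{\em Ann. Probab.}, 20:1877--1892, 1992.

\bibitem{Ro} V.~I. Rotar'.
Limit theorems for polylinear forms.
{\em J. Multivariate Anal.}, 9:511--530, 1979.

\bibitem{MOO} E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz.
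Noise stability of functions with low influences: invariance and optimality.
{\em Ann. of Math.}, 171:295--341, 2010.

\bibitem{Ja} S.~Janson.
{\em Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{Ta} M.~S. Taqqu.
Law of the iterated logarithm for sums of non-linear functions of Gaussian
variables that exhibit a long range dependence.
{\em Z. Wahrscheinlichkeitstheorie Verw. Geb.}, 40:203--238, 1977.

\bibitem{Wu} W.~B. Wu.
Strong invariance principles for dependent random variables.
{\em Ann. Probab.}, 35:2294--2320, 2007.

\bibitem{KrS} W.~Krakowiak and J.~Szulga.
Random multilinear forms. {\em Ann. Probab.}, 14:955--973, 1986.

\bibitem{vBE} B.~von Bahr and C.-G. Esseen.
Inequalities for the $r$th absolute moment of a sum of random variables,
$1\le r\le2$. {\em Ann. Math. Statist.}, 36:299--303, 1965.

\bibitem{Bu} D.~L. Burkholder.
Distribution function inequalities for martingales.
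{\em Ann. Probab.}, 1:19--42, 1973.

\bibitem{KoS} S.~Kochen and C.~Stone.
A note on the Borel--Cantelli lemma.
{\em Illinois J. Math.}, 8:248--251, 1964.

\bibitem{LT} M.~Ledoux and M.~Talagrand.
{\em Probability in Banach Spaces}. Springer, 1991.

\end{thebibliography}

\end{document}
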